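# Sharp asymptotics for the best approximation of $x^{-\alpha}$ by exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha>0$ we determine the asymptotics, with exact constant, of the error of best uniform approximation of $x^{-\alpha}$ by sums of $n$ real exponentials. We treat every compact interval in $(0,\infty)$, and also $[1,\infty)$. For $1/x$ this proves two conjectures of Braess and Hackbusch. On $[1,\infty)$ the error for $1/x$ is asymptotic to $2^{13/4}\sqrt{\pi/e}\;n^{1/4}e^{-\pi\sqrt{2n}}$.

## 1. Introduction

Fix $\alpha>0$ and write
$$f(x)=x^{-\alpha}=\int_0^\infty e^{-xt}w(t)\,dt,\qquad w(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}.$$
For an interval $I\subset(0,\infty)$ and a positive continuous weight $W$, put
$$E_n(I;W)=\inf_{c_k,t_k\in\mathbb R}\ \sup_{x\in I}\,W(x)\Big|f(x)-\sum_{k=1}^n c_ke^{-t_kx}\Big|,\qquad E_n(I)=E_n(I;1).$$
These approximations are a standard way to separate variables in quantum chemistry and in tensor methods [BH09, H].

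For $0<a<b$, let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $a/b$ and $\sqrt{1-a^2/b^2}$. Put
$$\rho=e^{-\pi K/K'},\qquad d\omega(x)=\frac{b\,dx}{K'\sqrt{(x^2-a^2)(b^2-x^2)}},\qquad G(V)=\exp\int_a^b\log V\,d\omega .$$
The probability measure $\omega$ is the Green equilibrium measure of $[a,b]$ in the right half-plane $\mathbb H$.

### Previous results

If $F$ is completely monotone and $F(0)<\infty$, its best error on $[a,b]$ is at most $8F(0)\rho^{-2n}$. This bound is due to Braess and Hackbusch [BH09] and builds on work of Braess and Saff [B, Theorem VI.3.4]; see also [Ko, §1]. Applied to a translate of $f$, it gives
$$E_n([a,b])=O(n^{\alpha}\rho^{-2n}).$$
On the half-line, the best bound I know is
$$E_n([1,\infty))=O(e^{-\pi\sqrt{\alpha n}}),$$
from [BH05, BH09]. For recent work on upper bounds see [Ko, PRC]. I know of no earlier asymptotic formula for either error.

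From computations for $\alpha=1$, Braess and Hackbusch made two conjectures.

* On $[a,b]$, the true order is $n^{1/2}\rho^{-2n}$ [BH09].
* On $[1,\infty)$, the true exponent is $\pi\sqrt{2n}$ [BH05]. Their data were fitted by a multiple of $\log(2+n)\,e^{-\pi\sqrt{2n}}$.

(The two conjectures and the half-line bound are quoted from memory. No proof below uses them.)

### New results

**Theorem 1.** For $0<a<b<\infty$ and every positive continuous $W$ on $[a,b]$,
$$E_n([a,b];W)\sim 2\,G(WA)\,n^{\alpha-1/2}\rho^{2n},$$
where
$$A(x)=\frac{2\sqrt\pi}{\Gamma(\alpha)}\Big(\frac{2\pi b}{K'}\Big)^{\alpha-1/2}\frac{\sqrt x\,\big(x+\sqrt{(a^2+b^2)/2}\big)}{\big((x+a)(x+b)\big)^{\alpha+1/2}}.\tag{1.1}$$

The earlier results and the conjecture above are written in the convention of [Ko], where the letter $\rho$ denotes $e^{+\pi K/K'}$. Their factor $\rho^{-2n}$ is therefore the same as our $\rho^{2n}=e^{-2\pi nK/K'}$. From here on, $\rho=e^{-\pi K/K'}<1$. The choice $W=x^\alpha$ gives the best relative error.

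**Theorem 2.**
$$E_n([1,\infty))\sim\frac{2^{1+\alpha}\sqrt{2\pi}}{\Gamma(\alpha)}\Big(\frac{\sqrt{8\alpha n}}{e}\Big)^{\alpha-1/2}e^{-\pi\sqrt{2\alpha n}}.$$

Thus both conjectures hold. On the half-line the prefactor for $1/x$ is about $10.23\,n^{1/4}$, and is not logarithmic. For $\alpha=1/2$, Theorem 2 says that the best error for the Coulomb potential $1/r$ on $r\ge1$ by $n$ centred Gaussians is asymptotic to $4e^{-\pi\sqrt n}$. Theorem 2 is an analogue for exponential sums of Stahl's theorem on rational approximation of $x^\alpha$ [S].

Both theorems follow from a result on interpolation. Let $X=\{x_1<\dots<x_{2n}\}\subset(0,\infty)$, and let $s_X$ be the $n$-term sum that interpolates $f$ on $X$ (see §2). Factor the error as
$$f-s_X=B_X\,g_X,\qquad B_X(z)=\prod_{j=1}^{2n}\frac{x_j-z}{x_j+z}.$$

Write $\langle y\rangle=y+1/y$. Call a positive continuous function $V$ on $(0,\infty)$ *moderate* if $|\log V(y)|\le C\log\langle y\rangle$. The outer function in $\mathbb H$ with boundary modulus $V(|y|)$ is given for $x>0$ by
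$$\mathcal O[V](x)=\exp\int_0^\infty P_x(y)\log V(y)\,dy,\qquad P_x(y)=\frac2\pi\,\frac{x}{x^2+y^2}.$$

**Theorem 3.** Consider a sequence of such sets $X$ and a sequence of real numbers $N\to\infty$. Put $\lambda_N=N^{-1}\sum_j\delta_{x_j}$. Assume:

* **(H1)** $x_{j+1}/x_j\le Q$ for a fixed $Q$.
* **(H2)** There is a positive measure $\lambda$ on $(0,\infty)$ with $0<\int\langle x\rangle^{-1}d\lambda<\infty$, such that $\int F\,d\lambda_N\to\int F\,d\lambda$ whenever $F$ is continuous and $\langle x\rangle F(x)$ is bounded.

Define
$$T(y)=\int\frac{2x\,d\lambda(x)}{x^2+y^2},\qquad M(y)=w(T(y))\sqrt{2\pi|T'(y)|}.$$
Then $M$ is moderate, and $N^{1/2-\alpha}g_X\to\mathcal O[M]$ locally uniformly on $(0,\infty)$.

As a check, take $N=n$ and $\lambda=2\delta_1$. Then $\mathcal O[M](1)=\sqrt\pi/\Gamma(\alpha)$. This agrees with the Gauss–Laguerre remainder formula, which gives $g_X(1)=4^n\,n!\,\Gamma(n+\alpha)/((2n)!\,\Gamma(\alpha))$ when all nodes coincide at $1$.

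### Method

We follow the scheme of Yattselev [Y, Theorems 2 and 5] for rational and meromorphic approximation of Cauchy integrals. There the interpolation error is a Blaschke-type product times an asymptotically explicit outer function. For optimal approximants the outer factor is balanced by a *Szegő function of a condenser*, a notion from [LS, BSW]. The constant then appears as a geometric mean with respect to the Green equilibrium measure.

In [Y] the outer factor comes from orthogonal polynomials with varying weights. Exponential sums provide no such polynomials. We find the outer factor instead from the Markov–Krein extremal property of Gaussian quadrature, together with stationary phase for the Fourier transform of $B_X$. Dividing the error by $B_X$ is already the basis of the Braess–Saff bound. Stationary phase is applied to powers of a Blaschke factor in [SZ].

## 2. Interpolation and comparison

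We use two classical facts.

* *Descartes' rule* [PS, Part V]. A nontrivial real exponential sum has at most as many real zeros, counted with multiplicity, as there are sign changes in its coefficients, ordered by exponent.
* *Gaussian quadrature* [KS, Chapter II]. Take a Chebyshev system of $2n$ continuous functions on a compact interval, and a finite positive measure with infinite support. Then some quadrature rule with $n$ interior nodes and positive weights is exact on the system.

Apply the second fact to the functions $v^{x_j-x_1}$ on $[0,1]$, where $v=e^{-t}$, and to the measure $e^{-x_1t}w(t)\,dt$. We obtain a sum
$$s_X(x)=\sum_{k=1}^nc_ke^{-t_kx},\qquad c_k>0,\quad t_k>0,$$
which equals $f$ on $X$. It is unique by Descartes' rule. In particular,
$$g_{X/x_0}(x)=x_0^\alpha\, g_X(x_0x)\qquad(x_0>0).\tag{2.1}$$
A hat will denote the Laplace transform.

**Lemma 4 (Markov–Krein comparison).** Let $\nu$ be a positive measure on $[0,\infty)$. Suppose that $\hat\nu$ is finite on $(0,\infty)$ and equals $f$ on $X$. Then
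$$g_X(x)\ge\frac{f(x)-\hat\nu(x)}{B_X(x)}\qquad(x>0,\ x\notin X).$$
In particular $g_X\ge0$ on $(0,\infty)$.

*Proof.* Choose a nontrivial linear combination $u(t)$ of $e^{-xt},e^{-x_1t},\dots,e^{-x_{2n}t}$ with double zeros at $t_1,\dots,t_n$. By Descartes' rule, $u$ has no further zeros, and its $2n+1$ coefficients are nonzero and alternate in sign.

Normalize $u$ so that its most slowly decaying term is positive. Then $u\ge0$. The coefficient $d$ of $e^{-xt}$ has sign $(-1)^{\#\{j:\,x_j<x\}}$, which is the sign of $B_X(x)$. Finally,
$$0\le\int u\,d\nu=\int u\,d\nu-\sum_kc_ku(t_k)=d\,\big(\hat\nu(x)-s_X(x)\big).$$
This is the required inequality. For the last claim take $d\nu=w\,dt$. ∎

**Lemma 5.** If $x_{j+1}/x_j\le Q$ for all $j$, then on $(0,\infty)$
$$s_X\le Q^\alpha f,\qquad \frac1{11\,\Gamma(\alpha)\,n}\le x^\alpha g_X(x)\le3\big(1+(2nQ)^\alpha\big).$$

*Proof.* Outside $[x_1,x_{2n}]$ we have $B_X>0$, so $s_X\le f$. On $[x_j,x_{j+1}]$ we have $s_X(x)\le s_X(x_j)=f(x_j)\le Q^\alpha f(x)$.

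For $z=re^{i\theta}$,
$$\Big|\frac{x_j-z}{x_j+z}\Big|^2=\frac{1-k_j\cos\theta}{1+k_j\cos\theta},\qquad k_j=\frac{2x_jr}{x_j^2+r^2}\in[0,1].$$
Also $\big(\frac{2n+1}{2n-1}\big)^n\le3$. Hence $|B_X|\ge1/3$ when $\cos\theta=\frac1{2n}$, and $|B_X|\le3$ when $\cos\theta\ge-\frac1{2n}$.

In the sector $\cos\theta\ge\frac1{2n}$ we have $|z^\alpha s_X(z)|\le|z|^\alpha s_X(\operatorname{Re}z)\le(2nQ)^\alpha$. So $z^\alpha g_X$ is holomorphic and bounded there, and the maximum principle gives the upper bound.

By partial fractions, $z^{-\alpha}B_X(z)$ is the Laplace transform of a real function, namely
$$\phi(t)=\frac1{2\pi i}\int e^{zt}z^{-\alpha}B_X(z)\,dz.$$
The contour consists of the two rays $\cos\theta=-\frac1{2n}$, $r\ge1/t$, joined by the arc of $r=1/t$ that crosses the positive axis. Therefore
$$|\phi(t)|\le\frac3{2\pi}(4n+2\pi e)\,t^{\alpha-1}\le11\,n\,t^{\alpha-1}.$$
Lemma 4 with $d\nu=\big(w-\phi/(11\Gamma(\alpha)n)\big)dt$ gives the lower bound. ∎

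We also use de la Vallée Poussin's principle. If $y_0<x_1<y_1<\dots<x_{2n}<y_{2n}$ all lie in $I$, then
$$\min_j\,(W|B_X|g_X)(y_j)\le E_n(I;W)\le\sup_I\,W|B_X|g_X.\tag{2.2}$$
Indeed, $f-s_X$ alternates in sign at the $y_j$. If an $n$-term sum $s$ had error below the left side, then $s-s_X$ would be a nontrivial sum of at most $2n$ exponentials with $2n$ zeros. This is impossible.

## 3. Two analytic lemmas

In §§3–4 we assume (H1) and (H2). Constants do not depend on $N$. Put
$$T_N(y)=\int\frac{2x\,d\lambda_N(x)}{x^2+y^2},\qquad\Phi_N(y)=\int_0^yT_N .$$
Then $B_X(iy)=e^{-iN\Phi_N(y)}$. For $y>0$ and $j\ge0$ we have
$$T_N(y)\ge c\langle y\rangle^{-2},\qquad -T_N'(y)\ge c\langle y\rangle^{-3},\qquad|T_N^{(j)}(y)|\le C_j\langle y\rangle^{j+2}.\tag{3.1}$$

To see this, note that $T_N(1)$ and $-T_N'(1)$ have positive limits, and that $(x^2+1)/(x^2+y^2)$ lies between $1$ and $y^{-2}$. This gives the lower bounds and the case $j=0$. The other cases follow from Cauchy's estimate, since $|T_N(\zeta)|\le4T_N(y)$ for $|\zeta-y|\le y/2$.

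It follows that $T_N\to T$ locally uniformly with all derivatives, that $T$ satisfies (3.1), and that $M$ is moderate. The function $T$ is a decreasing bijection from $(0,\infty)$ onto $(0,T_0)$, where $T_0=\int(2/x)\,d\lambda\in(0,\infty]$.

Let $\mathcal S$ be the Fréchet space of smooth functions $H:(0,\infty)\to\mathbb C$ for which all the seminorms $\sup\langle y\rangle^L|H^{(j)}(y)|$ are finite. Compactly supported functions are dense in $\mathcal S$. For $H\in\mathcal S$, $u\ge0$ and an integer $m\ge1$, set
$$J_m[H](u)=e^{-i\pi/4}\sqrt{\frac{mN}{2\pi}}\int_0^\infty e^{imN(uy-\Phi_N(y))}H(y)\,dy.$$
Define $H^\sharp$ on $[0,\infty)$ by
$$H^\sharp(T(y))=H(y)\,|T'(y)|^{-1/2},\qquad H^\sharp=0\ \text{ outside }(0,T_0).$$
By (3.1), $H^\sharp$ is continuous, and for each $L$ the quantity $\sup\langle u\rangle^L|H^\sharp(u)|$ is a continuous seminorm of $H$. Finally, put
$$\theta_N(u)=N\inf_{y\ge0}\big(uy-\Phi_N(y)\big).$$

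**Lemma 6.** Let $H_N\to H$ in $\mathcal S$. For all fixed positive integers $m$ and $L$,
$$\sup_{u\ge1/N}\langle u\rangle^L\big|J_m[H_N](u)-H^\sharp(u)e^{im\theta_N(u)}\big|\to0,\qquad\sup_{0\le u\le1/N}|J_m[H_N](u)|=O(N^{-L}).$$

*Proof.* We first show that
$$|J_m[H](u)|\le\|H\|\,\big(\langle u\rangle^{-L}+(N(1+u))^{-L}\big),\tag{3.2}$$
where $\|\cdot\|$ is a continuous seminorm independent of $N$, and $\langle0\rangle^{-L}=0$.

Use a smooth dyadic partition of unity to write $H=\sum_rH_r$, where $r\in2^{\mathbb Z}$ and $H_r$ is supported in $[r/2,2r]$. On that interval $2/D\le T_N\le D/2$, where $D=C\langle r\rangle^2$.

* If $1/D\le u\le D$, van der Corput's second derivative estimate [St, Chapter VIII, §1] and (3.1) give $|J_m[H_r](u)|\le C\langle r\rangle^{3/2}\|H_r'\|_{L^1}$. In this range we also have $1\le(2D)^L\langle u\rangle^{-L}$.
* Otherwise $|u-T_N|\ge(1+u)/(4D)$ on the support. Integrating by parts $L+1$ times and using (3.1) gives $|J_m[H_r](u)|\le C\langle r\rangle^{C}\|H_r\|_{C^{L+1}}(N(1+u))^{-L}$.

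Summing over $r$ proves (3.2), and with it the second assertion.

For $u\ge1/N$ we have $N(1+u)\ge\langle u\rangle$. By (3.2) and density, it therefore suffices to prove the first assertion when $H_N=H$ has support in a fixed interval $(y_1,y_2)$ with $0<y_1<y_2<\infty$. By (3.2) with $L+1$ in place of $L$, we may also restrict $u$ to a compact subset of $(0,\infty)$.

If $u\notin T_N([y_1,y_2])$, then $u-T_N$ is bounded away from zero on the support of $H$. So $J_m[H](u)\to0$ uniformly for such $u$, and $H^\sharp(u)=0$ for large $N$.

If $u=T_N(y_*)$ with $y_*\in[y_1,y_2]$, then the phase $uy-\Phi_N(y)$ has its only critical point at $y_*$, and this is a minimum. On compact sets the phases are bounded in $C^\infty$, and their second derivatives are bounded below by a positive constant. Uniform stationary phase [Hö, Theorem 7.7.5] gives
$$J_m[H](u)=H(y_*)\,|T_N'(y_*)|^{-1/2}e^{im\theta_N(u)}+o(1).$$
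The amplitude equals $H^\sharp(T(y_*))+o(1)=H^\sharp(u)+o(1)$, uniformly in $u$. ∎

A *test function* is a function of the form
$$h(z)=\exp\Big\{p\Big(\frac{1-z}{1+z}\Big)-\delta\big(z^{1/2}+z^{-1/2}\big)\Big\},$$
where $p$ is a real polynomial and $\delta>0$. In the sector $|\arg z|\le3\pi/4$ it is holomorphic, zero-free, and $O(\langle|z|\rangle^{-L})$ for every $L$. Hence $h(\pm iy)\in\mathcal S$.

**Lemma 7.** Let $V$ be moderate, $x>0$ and $0<q<1$. There is a test function $h$ with $|h(iy)|\le V(y)$ for all $y>0$ and $h(x)\ge q\,\mathcal O[V](x)$.

*Proof.* The function
$$U(y)=\min\Big\{\log V(y)+\frac{\delta}{\sqrt2}\big(y^{1/2}+y^{-1/2}\big),\ \frac1\delta\Big\}$$
is continuous on $[0,\infty]$. Cosine polynomials in $2\arctan y$ are dense in $C[0,\infty]$. So we can choose $p$ with
$$U-\delta\le\operatorname{Re}p\Big(\frac{1-iy}{1+iy}\Big)\le U.$$
Then $|h(iy)|\le V(y)$. By Poisson's formula,
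$$\log h(x)\ge\int_0^\infty P_x\min(\log V,1/\delta)\,dy-\delta\big(1+x^{1/2}+x^{-1/2}\big).$$
The right side tends to $\log\mathcal O[V](x)$ as $\delta\to0$. ∎

## 4. Proof of Theorem 3

Fix $x>0$, positive numbers $z_N\to x$, and $q\in(0,1)$. It suffices to prove
$$q^2\,\mathcal O[M](x)\le\liminf N^{1/2-\alpha}g_X(z_N)\le\limsup N^{1/2-\alpha}g_X(z_N)\le q^{-1}\mathcal O[M](x).\tag{4.1}$$

### 4.1. The rescaled quadrature measures

Let $\nu_N=N^{-\alpha}\sum_kc_k\delta_{t_k/N}$. By Lemma 5, $\hat\nu_N(\zeta)=N^{-\alpha}s_X(\zeta/N)\le Q^\alpha\zeta^{-\alpha}$ for $\zeta>0$. Taking $\zeta=1/u$ gives
$$\nu_N([0,u])\le e\,Q^\alpha u^\alpha.\tag{4.2}$$

We claim that every vague limit point $\nu_\infty$ of $(\nu_N)$ equals $w(u)\,du$ on $[0,T_0)$.

The function $F_N=f-\hat\nu_N$ is bounded by $1+Q^\alpha$ on $\operatorname{Re}\zeta\ge1$, and it vanishes at the points $Nx_j$. Let $\chi$ be continuous, with compact support in $(0,\infty)$ and $0\le\chi\le1$. Divide $F_N$ by Blaschke factors of the half-plane $\operatorname{Re}\zeta>1$. For fixed $\zeta$ in that half-plane and large $N$, this gives
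$$\log\frac{|F_N(\zeta)|}{1+Q^\alpha}\le\sum_j\chi(x_j)\log\Big|\frac{Nx_j-\zeta}{Nx_j+\zeta-2}\Big|=-(\operatorname{Re}\zeta-1)\int\frac{2\chi(v)}{v}\,d\lambda(v)+o(1).$$

By (4.2), the Laplace transforms converge along the subsequence defining $\nu_\infty$. Hence $e^{u_1\zeta}(f-\hat\nu_\infty)(\zeta)$ is bounded on $\operatorname{Re}\zeta>1$ for each $u_1<T_0$. By the Paley–Wiener support theorem, $w\,du-\nu_\infty$ vanishes on $[0,u_1)$. This proves the claim.

Combining the claim with (4.2), we obtain
$$\int|H^\sharp|\,d\nu_N\to\int_0^{T_0}|H^\sharp|\,w\,du=\frac1{\sqrt{2\pi}}\int_0^\infty|H|\,M\,dy\qquad(H\in\mathcal S).\tag{4.3}$$

### 4.2. The upper bound

By Lemma 7, choose a test function with $|h(iy)|\le1/M(y)$ and $h(x)\ge q/\mathcal O[M](x)$. For each $N$, the function $g_Xh$ is bounded and holomorphic in $\mathbb H$ and continuous up to the boundary. Since $1/B_X(-iy)=B_X(iy)$, Poisson's formula gives
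$$(g_Xh)(z_N)=\operatorname{Re}\int_0^\infty\Big((-iy)^{-\alpha}-\sum_kc_ke^{it_ky}\Big)e^{-iN\Phi_N(y)}H_N(y)\,dy,$$
where $H_N(y)=h(-iy)P_{z_N}(y)$. These functions converge in $\mathcal S$ to $H(y)=h(-iy)P_x(y)$. Therefore
$$N^{1/2-\alpha}(g_Xh)(z_N)\le\sqrt{2\pi}\,\Big(N^{-\alpha}\big|J_1[y^{-\alpha}H_N](0)\big|+\int|J_1[H_N]|\,d\nu_N\Big).$$

By Lemma 6, the first term tends to zero. The same lemma gives, for every $L$,
$$|J_1[H_N](u)|\le|H^\sharp(u)|+o(1)(1+u)^{-L}\qquad\text{uniformly for }u\ge0.$$
Now (4.2) and (4.3) yield
$$\limsup N^{1/2-\alpha}(g_Xh)(z_N)\le\int_0^\infty|h(iy)|\,M(y)P_x(y)\,dy\le1.$$
This is the upper bound in (4.1).

### 4.3. The lower bound

We construct a real function $\sigma\le w$ whose Laplace transform is approximately $N^{\alpha-1/2}B_Xh$, and then apply Lemma 4. A single oscillating term would lose a factor $2$. We recover this factor by adding higher harmonics, so that $1-\sigma/w$ imitates the Poisson kernel of the disk.

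**Step 1: the amplitudes.** By Lemma 7, choose a test function with $|h(iy)|\le qM(y)$ and $h(x)\ge q^2\mathcal O[M](x)$. Put
$$c(y)=e^{i\pi/4}\,h(iy)/M(y).$$
Then $|c|\le q$, and $c(y)\to0$ as $y\to0$ and as $y\to\infty$. For $|\zeta|\le q$,
$$2\operatorname{Re}\sum_{m\ge1}(-1)^{m-1}\zeta^m=1-\frac{1-|\zeta|^2}{|1+\zeta|^2}\le\frac{2q}{1+q}<1.$$

We can therefore choose an integer $m_0\ge2$, a function $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and $q'\in(0,1)$ such that
$$2\operatorname{Re}\Big(\zeta+\chi(y)\sum_{m=2}^{m_0}(-1)^{m-1}\zeta^m\Big)\le q'\qquad\text{whenever }|\zeta|=|c(y)|.\tag{4.4}$$
Indeed, the expression in parentheses differs from the full series by at most $\big((1-\chi)|c|^2+q^{m_0+1}\big)/(1-q)$, and this can be made uniformly small.

Define elements of $\mathcal S$ by
$$H_1=\frac{Mc}{\sqrt{2\pi}},\qquad H_m=(-1)^{m-1}\chi\,\frac{Mc^m}{\sqrt{2\pi}}\quad(2\le m\le m_0).$$
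At $u=T(y)$ we then have $H_1^\sharp(u)=w(u)c(y)$ and $H_m^\sharp(u)=(-1)^{m-1}w(u)\chi(y)c(y)^m$.

**Step 2: the higher harmonics are almost divisible by $B_X$.** For $y>0$ put
$$\Omega_N(y)=\sum_{m=2}^{m_0}\frac{H_m(y/m)}{\sqrt m\,H_1(y)}\,e^{iN(\Phi_N(y)-m\Phi_N(y/m))}.$$
Extend it to $\mathbb R$ by $\Omega_N(-y)=\overline{\Omega_N(y)}$ and $\Omega_N(0)=0$. These functions are smooth, uniformly bounded, and supported in a fixed compact subset of $\mathbb R\setminus\{0\}$. The substitution $y\mapsto my$ shows that
$$J_1[H_1\Omega_N]=\sum_{m=2}^{m_0}J_m[H_m].\tag{4.5}$$

Let $\gamma_N(t)=\frac1{2\pi}\int_{\mathbb R}e^{iyt}\Omega_N(y)\,dy$. This is a real Schwartz function, bounded uniformly in $N$.

By (3.1), there is $\delta_0>0$ such that $T_N(y)-T_N(y/m)\le-2\delta_0$ on the support of the $m$-th summand. For $t\le\delta_0N$, the derivative of the corresponding phase is $t+N(T_N(y)-T_N(y/m))$, and its modulus is at least a constant times $N+|t|$. The higher derivatives of the phase are $O(N)$. Integration by parts gives, for all $j$ and $L$,
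$$|\gamma_N^{(j)}(t)|\le C_{j,L}(N+|t|)^{-L}\qquad(t\le\delta_0N).\tag{4.6}$$

Fix a smooth real $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Let $Y_N$ be the Laplace transform of $\psi\gamma_N$. For each $N$ it is bounded and holomorphic in $\mathbb H$. From (4.6) and the uniform bound on $\gamma_N$ we get
$$Y_N(z_N)\to0,\qquad R_N(y):=H_1(y)\big(Y_N(iy)-\Omega_N(y)\big)\to0\ \text{ in }\mathcal S.\tag{4.7}$$
For the second statement, note that $Y_N(iy)-\Omega_N(y)$ is the Fourier transform of $(\psi-1)\gamma_N$, which tends to zero in the Schwartz space.

**Step 3: the comparison measure.** The function $N^{\alpha-1/2}B_Xh\,(1+Y_N)$ lies in $H^2(\mathbb H)$, is real on $(0,\infty)$, and decays rapidly on the imaginary axis. So it equals $\hat\sigma$ for a bounded real function $\sigma\in C^\infty(\mathbb R)$ that vanishes on $(-\infty,0]$. Fourier inversion and (4.5) give
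$$\sigma(Nu)=2N^{\alpha-1}\operatorname{Re}\Big(\sum_{m=1}^{m_0}J_m[H_m](u)+J_1[R_N](u)\Big).\tag{4.8}$$

For $u\ge1/N$, divide by $w(Nu)=N^{\alpha-1}w(u)$ and apply Lemma 6 with $L\ge|\alpha-1|$. Up to a uniform $o(1)$, the quotient is zero if $u\ge T_0$. If $u=T(y)$, it is the left side of (4.4) with $\zeta=c(y)e^{i\theta_N(u)}$. Hence $\sigma\le w$ on $[1,\infty)$ for large $N$.

For $0\le t\le1$, fix an integer $j\ge\alpha$. Differentiate (4.8) $j$ times, using $N^{-1}\partial_uJ_m[H]=J_m[imyH]$. The second assertion of Lemma 6 shows that $\sigma^{(j)}\to0$ uniformly on $[0,1]$. All derivatives of $\sigma$ vanish at $0$. So Taylor's formula gives $|\sigma(t)|\le o(1)\,t^j\le w(t)$ on $(0,1]$ for large $N$.

Thus $(w-\sigma)\,dt$ is a positive measure, and its Laplace transform equals $f$ on $X$. Lemma 4 and continuity give
$$g_X(z_N)\ge N^{\alpha-1/2}h(z_N)\big(1+Y_N(z_N)\big).$$
With (4.7), this proves the lower bound in (4.1). ∎

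## 5. Proof of Theorem 1

**Lemma 8.** Let $V$ be positive and continuous on $[a,b]$, and let $\varepsilon>0$. For large $n$ there are points $a=y_0<x_1<y_1<\dots<x_{2n}<y_{2n}=b$ such that $n^{-1}\sum_j\delta_{x_j}\to2\omega$ weakly and
$$\max_{[a,b]}V|B_X|\le2e^{\varepsilon}G(V)\rho^{2n},\qquad\min_j\,(V|B_X|)(y_j)\ge2e^{-\varepsilon}G(V)\rho^{2n}.$$

*Proof.* The standard elliptic map
$$\varphi(z)=\exp\Big(-\frac{\pi b}{K'}\int_0^z\frac{d\zeta}{\sqrt{(a^2-\zeta^2)(b^2-\zeta^2)}}\Big)$$
takes $\mathbb H\setminus[a,b]$ conformally onto the annulus $\rho<|\zeta|<1$. It sends the extended imaginary axis to the unit circle. Its two boundary values at $x\in[a,b]$ are $\rho e^{\pm i\vartheta}$, where $\vartheta=\pi\omega([a,x])$.

As a function of $\vartheta\in[0,\pi]$, the function $\log(G(V)/V)$ has mean zero. Approximate it within $\varepsilon/2$ by a real cosine polynomial $\sum_{j=1}^Jd_j\cos j\vartheta$. The corresponding Szegő function of the condenser is
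$$D(\zeta)=\exp\sum_{j=1}^Jd_j\frac{\zeta^j-\zeta^{-j}}{\rho^j-\rho^{-j}}.$$
It has modulus one on the unit circle. On the inner circle,
$$\log D(\rho e^{i\vartheta})=\sum_j d_j\cos j\vartheta+i\gamma(\vartheta),$$
where $\gamma$ is a real sine polynomial.

Put $F(\zeta)=\zeta^{2n}D(\zeta)$ and
$$Z(z)=F(\varphi(z))+F(\rho^2/\varphi(z)).$$
Both boundary values of $Z$ on $[a,b]$ equal
$$2\rho^{2n}|D(\rho e^{i\vartheta})|\cos\big(2n\vartheta+\gamma(\vartheta)\big).\tag{5.1}$$
So $Z$ is holomorphic in $\mathbb H$ and continuous on its closure, including $\infty$. On the imaginary axis, $Z=F\circ\varphi+O(\rho^{4n})$ and $|F\circ\varphi|=1$. By the argument principle, $Z$ has exactly $2n$ zeros in $\mathbb H$ for large $n$.

For large $n$, the phase in (5.1) increases from $0$ to $2n\pi$. Let the $x_j$ be the $2n$ zeros of the cosine, and let the $y_j$ be the points where it equals $\pm1$. The $x_j$ are asymptotically equidistributed in $\vartheta$, which gives the weak limit.

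The quotient $Z/B_X$ has no zeros in $\mathbb H$. Its modulus is $1+O(\rho^{4n})$ on the boundary, and hence throughout $\mathbb H$. Both inequalities now follow from (5.1). ∎

Take these nodes with $V=WA$. They satisfy (H1) with $Q=b/a$, and (H2) with $N=n$ and $\lambda=2\omega$. The substitution $v=x^2$ gives
$$T(y)=\frac{2\pi b}{K'\sqrt{(y^2+a^2)(y^2+b^2)}}.$$
Hence
$$M(y)=\frac{2\sqrt\pi}{\Gamma(\alpha)}\Big(\frac{2\pi b}{K'}\Big)^{\alpha-1/2}\frac{y^{1/2}\big(y^2+(a^2+b^2)/2\big)^{1/2}}{\big((y^2+a^2)(y^2+b^2)\big)^{\alpha/2+1/4}}.$$

For $d\ge0$, the outer function with modulus $(y^2+d^2)^{1/2}$ is $x+d$. So $\mathcal O[M]$ is the function $A$ in (1.1). By Theorem 3, $g_X\sim n^{\alpha-1/2}A$ uniformly on $[a,b]$.

By Lemma 8 and (2.2), every limit point of the ratio
$$\frac{E_n([a,b];W)}{2G(WA)\,n^{\alpha-1/2}\rho^{2n}}$$
lies in $[e^{-\varepsilon},e^{\varepsilon}]$. Since $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

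## 6. Proof of Theorem 2

We use the coordinate $x=\cosh p$ and the identity
$$\frac{\cosh p-\cosh p'}{\cosh p+\cosh p'}=\tanh\frac{p-p'}2\,\tanh\frac{p+p'}2.\tag{6.1}$$

### 6.1. Two families of nodes

Put
$$\beta=\alpha-\tfrac12,\qquad\kappa=\frac{2^{1+\alpha}\sqrt{2\pi}}{\Gamma(\alpha)}.$$
Fix $\varepsilon>0$ and a sign $\pm$. The plus sign will give the upper bound, and the minus sign the lower bound. Let $P\to\infty$ be a real parameter, and set
$$\ell=P^{1/3},\qquad r(p)=\max(P-|p|,\ \ell).$$

Let $\eta$ be the even continuous function that equals $\sqrt\ell$ on $[0,2\ell]\cup[P-2\ell,\infty)$, vanishes on $[3\ell,P-3\ell]$, and is linear on the two intervals in between. Define $\xi$ on $\mathbb R$ by
$$\frac\pi2\,\xi(p)=\alpha r(p)+\beta\log\frac{2\alpha r(p)}\pi+\log\kappa\pm\big(\varepsilon+\eta(p)\big).\tag{6.2}$$
The function $\xi$ is even, and it is Lipschitz with a constant independent of $P$. Also $\xi\sim2\alpha r/\pi$ uniformly, so $c\ell\le\xi\le CP$.

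Put
$$S(p)=\frac1\pi\int_0^p\xi,\qquad p_j=S^{-1}\big(j-\tfrac12\big)\quad(j\in\mathbb Z),$$
$$n=\big\lfloor S(P\pm\ell)/2\big\rfloor,\qquad X=\{\cosh p_j:1\le j\le2n\}.$$
For large $P$, consecutive nodes have ratio at most $2$, and $n=O(P^2)$. We call $[2\ell,P-2\ell]$ the *bulk*.

### 6.2. The Blaschke product

Let
$$\Pi(p)=\prod_{j\in\mathbb Z}\Big|\tanh\frac{p-p_j}2\Big|.$$
Since $p_{1-j}=-p_j$, identity (6.1) shows that $|B_X(\cosh p)|$ is the part of this product with $1-2n\le j\le2n$. Hence
$$|B_X(\cosh p)|\ge\Pi(p).\tag{6.3}$$

For the plus sign, the omitted points satisfy $|p_j|\ge P+\ell-o(1)$, and each unit interval contains $O(P)$ of them. So in that case
$$|B_X(\cosh p)|=\big(1+O(Pe^{-\ell/2})\big)\,\Pi(p)\qquad(0\le p\le P+\ell/2).\tag{6.4}$$

**Lemma 9.** We have
$$\Pi(p)=2\,|\cos\pi S(p)|\,\exp\Big(-\frac\pi2\xi(p)+\Delta_1(p)\Big),$$
where $\Delta_1=O(1)$ uniformly on $\mathbb R$ and $\Delta_1=o(1)$ uniformly in the bulk.

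*Proof.* Both sides vanish at the points $p_j$, so assume that $p$ is not one of them. Let
$$\Lambda(v)=\log\coth\frac{|v|}2=2\sum_{k\ge1\text{ odd}}\frac{e^{-k|v|}}k.$$
Then
$$\Lambda'(v)=-\frac1{\sinh v},\qquad\int_{\mathbb R}\Lambda(v)e^{-i\tau v}dv=\frac\pi\tau\tanh\frac{\pi\tau}2,\qquad\int_{\mathbb R}\Lambda=\frac{\pi^2}2.$$

Put $\xi_0=\xi(p)$ and $s_0=S(p)$, and define
$$F(s)=\Lambda\big(S^{-1}(s)-p\big),\qquad F_0(s)=\Lambda\big(\pi(s-s_0)/\xi_0\big).$$
Write $\mathcal D[F]=\sum_jF(j-\frac12)-\int_{\mathbb R}F$. Then $-\log\Pi(p)=\int F+\mathcal D[F]$. We estimate three terms.

*The integral.* We have $\int F=\frac1\pi\int\Lambda(v)\xi(p+v)\,dv$. Since $\xi$ is uniformly Lipschitz, this is $\frac\pi2\xi_0+O(1)$. For $p$ in the bulk and $|v|\le\ell$,
$$\xi(p+v)=\xi_0-2\alpha v/\pi+O(|v|\,\ell^{-1/2}).$$
Since $\Lambda$ is even and decays exponentially, the error is $o(1)$ in the bulk.

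*The term $\mathcal D[F_0]$.* Expand the periodization of $F_0$ in a Fourier series in $s_0$, with $\xi_0$ held fixed. This gives
$$\mathcal D[F_0]=\sum_{m\ge1}\frac{(-1)^m}m\tanh(\pi m\xi_0)\cos(2\pi ms_0)=-\log|2\cos\pi s_0|+O(e^{-2\pi\xi_0}).$$

*The term $\mathcal D[F-F_0]$.* The function $F-F_0$ extends continuously to $s_0$, and $|\mathcal D[F-F_0]|$ is at most its total variation. In the variable $v=S^{-1}(s)-p$, this function is $\Lambda(v)-\Lambda(V(v))$, where
$$V(v)=\frac1{\xi_0}\int_0^v\xi(p+v')\,dv',\qquad V'(v)=1+O(|v|/\xi_0).$$
Fix $R>0$. On $|v|\le R$, its derivative $V'/\sinh V-1/\sinh v$ is $O_R(1/\xi_0)$. On each of the two tails, both terms are monotone. So the variation over the tails is at most $4\Lambda(R)+o(1)$. Letting $P\to\infty$ and then $R\to\infty$ shows that $\mathcal D[F-F_0]=o(1)$, uniformly in $p$. ∎

### 6.3. The outer factor

We claim that
$$g_X(\cosh p)=\frac\kappa2\Big(\frac{2\alpha r(p)}\pi\Big)^{\beta}\exp\big(-\alpha p+\Delta_2(p)\big),\tag{6.5}$$
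where $\Delta_2=O(\log P)$ uniformly for $p\ge0$, and $\Delta_2=o(1)$ uniformly in the bulk. The first estimate follows from Lemma 5.

For the second, take any sequence $P\to\infty$ and any points $p$ in the corresponding bulks. We apply Theorem 3 to the sets $X/\cosh p$, with $N=\xi(p)\to\infty$. Condition (H1) holds with $Q=2$. To check (H2), we use three facts:

* An interval $I$ contains $\frac1\pi\int_I\xi+O(1)$ of the points $p_j$, and $\xi(p+v)/N=1+O(|v|/N)$.
* For large $P$, all $p_j$ within a fixed distance of $p$ have $1\le j\le2n$.
* For $j\ge1$, the number $\log(\cosh p_j/\cosh p)$ differs from $p_j-p$ by at most $\log2$. The difference is $o(1)$ when $p_j-p$ is bounded.

It follows that $\lambda_N\to dx/(\pi x)$ vaguely, and that $\lambda_N([e^v,e^{v+1}])\le C(1+|v|)$ for all $v$. Together these give (H2).

For this limit, $T(y)=1/y$ and $M(y)=\sqrt{2\pi}\,y^{-\alpha}/\Gamma(\alpha)$. Theorem 3 at the point $1$, combined with (2.1), yields
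$$g_X(\cosh p)\sim\frac{\sqrt{2\pi}}{\Gamma(\alpha)}\,\xi(p)^\beta(\cosh p)^{-\alpha}.$$
Since $\xi\sim2\alpha r/\pi$ and $\cosh p\sim e^p/2$ in the bulk, this proves (6.5).

### 6.4. The error

Combine (6.2), Lemma 9 and (6.5). For $p\ge0$,
$$\Pi(p)\,g_X(\cosh p)=|\cos\pi S(p)|\,\exp\Big(-\alpha\big(p+r(p)\big)\mp\big(\varepsilon+\eta(p)\big)+\Delta(p)\Big),\tag{6.6}$$
where $\Delta=\Delta_1+\Delta_2$. In the bulk, $\Delta=o(1)$. Outside the bulk, $\Delta=O(\log P)$ and $\eta=P^{1/6}$. So for large $P$ we have $|\Delta|\le\varepsilon/2+\eta$ for all $p\ge0$.

*Plus sign.* We always have $p+r(p)\ge P$. By (6.4) and (6.6),
$$|f-s_X|(\cosh p)\le e^{-\alpha P}\qquad(0\le p\le P+\ell/2).$$
For larger $p$, Lemma 5 gives $|f-s_X|(\cosh p)\le2^\alpha f(\cosh p)\le4^\alpha e^{-\alpha p}\le e^{-\alpha P}$. Thus
$$E_n([1,\infty))\le e^{-\alpha P}.\tag{6.7}$$

*Minus sign.* The points $S^{-1}(j)$, $0\le j\le2n$, lie in $[0,P-\ell]$ and interlace $p_1,\dots,p_{2n}$. At each of them, $p+r(p)=P$ and $|\cos\pi S(p)|=1$. By (6.3), (6.6) and (2.2),
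$$E_n([1,\infty))\ge e^{-\alpha P}.\tag{6.8}$$

### 6.5. Counting the nodes

Integrate (6.2) over $[0,P\pm\ell]$. The end regions and the function $\eta$ contribute errors of size $O(\ell^2)=o(P)$. Therefore
$$\pi^2n=\frac\alpha2P^2+P\Big(\beta\log\frac{2\alpha P}{\pi e}+\log\kappa\pm\varepsilon\Big)+o(P).$$
Multiplying by $2\alpha$ and taking square roots gives
$$\pi\sqrt{2\alpha n}=\alpha P+\beta\log\frac{2\alpha P}{\pi e}+\log\kappa\pm\varepsilon+o(1).$$
In particular $2\alpha P/\pi\sim\sqrt{8\alpha n}$, and so
$$e^{-\alpha P}=e^{\pm\varepsilon+o(1)}\,\kappa\Big(\frac{\sqrt{8\alpha n}}e\Big)^{\beta}e^{-\pi\sqrt{2\alpha n}}.$$

For either sign, $S(P\pm\ell)$ depends continuously on $P$ and tends to infinity. Hence every large integer $n$ arises from some $P$. Since $\varepsilon$ is arbitrary, (6.7) and (6.8) prove Theorem 2. ∎
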